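\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb F}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathbf U}\newcommand{\B}{\mathbf B}
\newcommand{\M}{\mathbf M}
\newcommand{\cA}{\mathcal A}\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}\newcommand{\fa}{\mathfrak a}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\conv}{conv}\DeclareMathOperator{\Newt}{Newt}

\title{Scalar-valued spherical functions of quantum symmetric pairs
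are Macdonald--Koornwinder polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider finite-dimensional modules $V$ and $V'$ over two quantum symmetric
pair coideal subalgebras with the same irreducible Satake diagram. On the
split torus, spherical functions of type $(V',V)$ take values in
$\Hom_\M(V,V')$, where $\M$ is the quantum analogue of the centralizer of
that torus in $K$. We prove that whenever this space is one-dimensional, the
elementary spherical functions, divided by the lowest one, are
Macdonald--Koornwinder polynomials. There is no condition on the Satake
diagram, on the coideal parameters, or on the dimensions of the modules.
\end{abstract}

\section{Introduction and overview}

Zonal spherical functions of standard quantum symmetric pairs with reduced
restricted root system are Macdonald polynomials, by a theorem of Letzter
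\cite{Let04}. Meereboer \cite{Mee25} passed from the counit to arbitrary
integrable characters. He obtained Macdonald--Koornwinder polynomials for the
standard Hermitian pairs with reduced restricted root system and, using
\cite{NDS97}, for type $\mathsf{AIII_a}$. Schl\"osser \cite{Sch26} has since
treated non-reduced root systems, non-standard parameters, and different
characters on the two sides. The zonal functions of type $\mathsf{FII}$,
for which he gave a conjecture, were identified by Han \cite{Han26}. This
completes the theory for one-dimensional modules.

For larger modules, symmetric Macdonald--Koornwinder polynomials have been
found in separate families. Etingof and Kirillov \cite{EK94} treat the group
case of type $\mathsf A$, and Oblomkov and Stokman \cite{OS05} treat
$(GL_{2n},GL_n\times GL_n)$. Meereboer and Schl\"osser \cite{MS25} develop a
general theory of matrix-spherical functions and treat the integrable small
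types. Classical counterparts can be found in \cite{Obl04,OdS17}. In all
these cases, as for characters, the spherical functions are scalar-valued on
the split torus because
\begin{equation}\label{eq:one}
 \dim\Hom_\M(V,V')=1 .
\end{equation}
It is natural to ask whether \eqref{eq:one} is all that is needed.

Our main result, Theorem~\ref{thm:main}, says that it is. The elementary
spherical functions are indexed by a translate $\lambda_0+\Lambda^+$ of the
monoid of spherical weights. Their quotients by the lowest one are
Macdonald--Koornwinder polynomials, and the whole centre of the quantum group
acts by Macdonald--Koornwinder operators. The parameter at a simple root
$\beta_i$ is
\[
 t_i=q^{(\lambda_0+\rho,\,\beta_i)} .
\]
The long root of type $\mathsf C_n$ carries four parameters. There the formula
gives their product, up to a factor equal to the base, and the parameters
themselves are those of a rank one subdiagram. We evaluate them for all
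Hermitian pairs with reduced restricted root system, for all modules and all
coideal parameters (Theorem~\ref{thm:tube}). For the other pairs of type
$\mathsf C_n$ or $\mathsf{BC}_n$ we do not give a general closed formula for
the four individual parameters; for characters and small types such formulas
are in \cite{Mee25,Sch26,Han26,MS25}. Among the new cases are all quantum
Grassmannians of type $\mathsf{AIII_a}$, where the label $k_5=1$ of
\cite{Mee25} becomes an arbitrary positive integer.

The proof does not use the identification of the zonal functions, nor the
Haar integral. We show that the difference operators coming from the centre
are determined by their eigenvalues and their rank one limits. Several
ingredients are borrowed. Division by the lowest spherical function comes from
\cite{EK94,OS05,Mee25}. The use of radial parts and their reduction to rank one
follows \cite{Let04}; see also \cite{MS25,Sch26}. The branching argument in
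Section~\ref{sec:construct} is modelled on Kostant's \cite{Kos04}.
Lemma~\ref{lem:bochner} is a Bochner-type statement in the spirit of
\cite{GH96,Ism03}, and Proposition~\ref{prop:conj} adapts the proof of the
Ore--Sato theorem on hypergeometric terms.

\medskip
The sections are arranged in the following way. Section~\ref{sec:qsp} fixes
notation and proves a filtered Iwasawa decomposition.
Section~\ref{sec:op} introduces the Macdonald--Koornwinder operators and the
spherical functions.

In Section~\ref{sec:construct} we attach to $(V',V)$ a basis of invariant
polynomials and a commuting family of difference operators.
Section~\ref{sec:rank} determines the rank one limits of these operators.

Section~\ref{sec:iden} contains the two main theorems, and
Section~\ref{sec:appl} applies them to modules of dimension greater than one.

\section{Quantum groups and coideal subalgebras}\label{sec:qsp}

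Let $\F$ be the algebraic closure of $\Q(q)$, with a fixed choice of rational
powers of $q$. Let $\mathfrak g$ be a complex semisimple Lie algebra with
simple roots $\alpha_i$ and fundamental weights $\omega_i$ $(i\in I)$, weight
lattice $X$, Weyl group $W_{\mathfrak g}$ and Weyl vector $\rho$. Short roots
have square length $2$. Put $H=\Hom(X,\F^\times)$. For $\eta\in X\otimes\Q$
define $K_\eta\in H$ by $K_\eta(\lambda)=q^{(\eta,\lambda)}$, and put
$K_i=K_{\alpha_i}$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$.

We write $\U$ for the quantum group generated by the $E_i$, the $F_i$ and the
whole group $H$. Elements of $H$ are group-like, and
\[
 \Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
 \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
All $\U$-modules are weight modules, with $x\in H$ acting by $x(\lambda)$ in
weight $\lambda$. For $\nu\in X^+$ let $L(\nu)$ be the simple module of
highest weight $\nu$, and $\chi_\nu$ its character, a function on $H$. The
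$\chi_\nu$ separate the $W_{\mathfrak g}$-orbits in $H$.

Put $G_i=E_iK_i^{-1}$. For each $\nu\in X^+$ there is a central element
$z_\nu$ with
\begin{equation}\label{eq:centre}
 z_\nu\in K_{2\nu}\,\F\langle F_i,G_i:i\in I\rangle,\qquad
 z_\nu|_{L(\lambda)}=\chi_\nu(K_{2(\lambda+\rho)}).
\end{equation}
It is the image under the antipode of the central element in
$(\operatorname{ad}\U)K_{-2\nu}$; see \cite[\S7.1]{Jos95} and \cite{Bau98}.
The containment holds because $K_{-2\nu}\F\langle E_i,F_iK_i\rangle$ is stable
under the adjoint action.

\subsection{Quantum symmetric pairs}

Fix an irreducible Satake diagram $(I_\bullet,\tau)$ with
$I_\circ=I\setminus I_\bullet$ nonempty. Let $1,\dots,n$ represent the
$\tau$-orbits in $I_\circ$. Put $\Theta=-w_\bullet\tau$ and
\[
 \tilde\lambda=\tfrac12(\lambda-\Theta\lambda),\qquad
 \Lambda=(1-\Theta)X,\qquad \Lambda^+=\Lambda\cap X^+,\qquad
 \fa=\Lambda\otimes\R .
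\]
We use the following standard facts, cf.\ \cite{Ric82,Let03}. The
non-multipliable elements of the doubled restricted root system form a
reduced irreducible root system $R\subset\fa$ with weight lattice $\Lambda$.
Its simple roots $\beta_1,\dots,\beta_n$ are positive multiples of the
$\tilde\alpha_i$. Its fundamental weight $\mu_i$ is $2\omega_i$ if
$\Theta\alpha_i=-\alpha_i$, is $\omega_i+\omega_{\tau i}$ if $\tau i\ne i$, and
is $\omega_i$ otherwise. Each element of its Weyl group
$W=\langle r_1,\dots,r_n\rangle$ is induced by an element of
$W_{\mathfrak g}$ commuting with $\Theta$.

Every root of $R$ is primitive in $\Lambda$, except that the long roots of
type $\mathsf C_n$ $(n\ge1)$ are divisible by $2$. In that type $\beta_n$
denotes the long simple root.

Let $H^\Theta$ and $A$ be the subgroups of $H$ that are trivial on $\Lambda$
and on $X^\Theta$, respectively. Then $A$ is a torus with character group
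$\frac12\Lambda$, and $\lambda\in X$ restricts to the character
$e^{\tilde\lambda}$. Let $\M$ be the algebra generated by $H^\Theta$ and the
$E_j,F_j$ with $j\in I_\bullet$. It commutes with $A$.

\begin{defi}
Choose $c_i\in\F^\times$ and $s_i\in\F$ for $i\in I_\circ$. We require
$c_i=c_{\tau i}$ if $(\alpha_i,\Theta\alpha_i)=0$, and $s_i=0$ unless
$\alpha_i\in\Lambda$. The algebra $\B$ is generated by $\M$ and the elements
\[
 B_i=F_i+c_i\,\mathsf T_{w_\bullet}(E_{\tau i})K_i^{-1}+s_iK_i^{-1},
 \qquad i\in I_\circ,
\]
where $\mathsf T_{w_\bullet}$ is Lusztig's braid automorphism. A
\emph{$\B$-module} is always finite-dimensional and a direct sum of
$H^\Theta$-weight spaces, with weights in $X/\Lambda$.
\end{defi}

These are the usual conditions on the parameters, and
$\Delta(\B)\subset\B\otimes\U$ by \cite[Prop.~5.2]{Kol14}. Including all of
$H^\Theta$ amounts to using the $X/\Lambda$-grading of \cite{BW18}. It makes
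$\M$ the analogue of the full, possibly disconnected, group $Z_K(A)$. A
$\B$-module is semisimple over $\M$, and a simple $\M$-module is determined by
its highest weight in $X/\Lambda$. Throughout, $\B'$ is a second such algebra,
with arbitrary parameters $c_i',s_i'$.

Let $J$ be $I$ or one of the rank one sets $J_i=I_\bullet\cup\{i,\tau i\}$. Let
$\U_J$ be generated by $H$ and the $E_j,F_j$ with $j\in J$, and let $\B_J$ be
generated by $\M$ and the $B_j$ with $j\in J\cap I_\circ$. We write
$L_J(\lambda)$ for the finite-dimensional simple $\U_J$-modules. For $j\ne i$
in $\{1,\dots,n\}$, the module $L_{J_i}(\mu_j)$ is one-dimensional and trivial
over $\B_{J_i}$. Hence
\begin{equation}\label{eq:twist}
 L_{J_i}(\lambda\pm\mu_j)\cong L_{J_i}(\lambda)
 \quad\text{over $\B_{J_i}$ and $\B'_{J_i}$, by one linear isomorphism.}
\end{equation}

\subsection{A filtered Iwasawa decomposition}

Let $\Gamma\subset\Lambda$ consist of the $2\tilde\alpha_j$, and of those
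$\alpha_j$ that lie in $\Lambda$, for $j\in J\cap I_\circ$. The \emph{letters}
are the $F_j$ and $G_j$ with $j\in J\cap I_\circ$ and the $K_{-\gamma}$ with
$\gamma\in\Gamma$. A \emph{word of length $N$} is a product of $N$ letters and
any number of elements of $\M$. Let $\cP_N$ be the span of the words of length
at most $N$. Let $\cP_N^+$ and $\cP_N^-$ be the spans of those without
$F$-letters and without $G$-letters, respectively.

\begin{lem}\label{lem:iwasawa}
For both signs, $\cP_N\subset\B_J\cP_N^\pm$ and $\cP_N\subset\cP_N^\pm\B_J$.
The same holds for $\B_J'$.
\end{lem}

\begin{proof}
The element $G_jF_j-q_j^2F_jG_j$ is a multiple of $1-K_j^{-2}$, and
$K_j^{-2}\in K_{-2\tilde\alpha_j}H^\Theta$. So, modulo $\cP_{N-1}$, a word of
length $N$ can be put in either triangular order without changing the number
of letters of each kind. In particular, if it has an $F$-letter, we may assume
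that such a letter is first, or last, up to a factor in $\M$. The same is true
of $G$-letters.

For $k\in I_\bullet$ the automorphisms $\mathsf T_k^{\pm1}$ preserve $\M$ and
$\M E_{\tau j}\M$. Also $K_jK_{\tau j}^{-1}\in H^\Theta$. Therefore
$\M\,\mathsf T_{w_\bullet}(E_{\tau j})K_j^{-1}\M=\M G_{\tau j}\M$, which gives
\[
 F_j\in B_j+\M G_{\tau j}\M+s_j\M K_j^{-1},\qquad
 G_{\tau j}\in\M B_j\M+\M F_j\M+s_j\M K_j^{-1}.
\]
Substitute one of these relations for the first or last letter. Each resulting
term is either an element of $\B_J$ next to a shorter word, or has fewer
letters of the unwanted kind. Now use induction on the length and on the
number of such letters.
\end{proof}

\begin{cor}\label{cor:cyclic}
A left or right $\U_J$-module generated by a highest or lowest weight vector
$v$ is generated by $v$ over $\B_J$, and also over $\B'_J$.
\end{cor}

\begin{proof}
The module is the union of the spaces $\cP_Nv$. For a highest weight vector of
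a left module we have $\cP_N^+v=\M v$, because a word with a $G$-letter and no
$F$-letter kills $v$. Apply Lemma~\ref{lem:iwasawa}. The other three cases use
the other three inclusions.
\end{proof}

\section{Difference operators and spherical functions}\label{sec:op}

\subsection{Macdonald--Koornwinder operators}

Put $\cA=\F[\Lambda]$ and $C=\Lambda\cap\sum_i\R_{\ge0}\beta_i$, and write
$\mu\le\lambda$ if $\lambda-\mu\in C$. Lower terms refer to this order. Let
$m_\lambda$ be the $W$-orbit sum of $e^\lambda$, and put
$T_\gamma e^\lambda=q^{(\gamma,\lambda)}e^\lambda$.

\begin{defi}
An \emph{admissible operator} is a finite sum
$D=\sum_{\gamma\in\Lambda}d_\gamma T_\gamma$ that maps $\cA^W$ to itself, where
the $d_\gamma$ are formal series in the $e^{-\beta}$, $\beta\in C$. Its
\emph{shifts} are the $\gamma$ with $d_\gamma\neq0$. We write
\[
 De^\lambda=\sum_{\beta\in C}D[\beta](\lambda)\,e^{\lambda-\beta}
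\]
and call $D[0]$ the \emph{symbol} of $D$.
\end{defi}

Each $D[\beta]$ lies in the ring $\mathcal E$ spanned by the functions
$\lambda\mapsto q^{(\gamma,\lambda)}$, $\gamma\in\Lambda$. Since
$q^{(\gamma,\lambda)}=e^{\gamma/2}(K_{2\lambda})$, we identify $\mathcal E$
with the ring of regular functions on $A$, with $\lambda$ corresponding to the
point $K_{2\lambda}$. Newton polytopes of elements of $\cA$ or $\mathcal E$ are
taken in $\fa$. A \emph{root divisor} is a component of a hypersurface
$e^\beta=\text{const}$, $\beta\in R$, in the torus $\operatorname{Spec}\cA$.

\begin{lem}\label{lem:adm}
An admissible operator is determined by its action on $\cA^W$. Its
coefficients are rational functions, their poles lie on root divisors, and
$wd_\gamma=d_{w\gamma}$ for $w\in W$.
\end{lem}

\begin{proof}
The $T_\gamma$ restrict to distinct ring homomorphisms on $\cA^W$, so they are
linearly independent over every field containing $\cA$. This proves the first
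claim and, by Cramer's rule, rationality. Since $wDw^{-1}$ and $D$ agree on
$\cA^W$, it also proves the last claim.

Let $x$ be a point whose translates $xq^\gamma$ by the shifts lie in distinct
$W$-orbits. Invariant polynomials take arbitrary values at these translates,
so Cramer's rule shows that all $d_\gamma$ are regular at $x$. Every other
point satisfies one of finitely many equations $w(xq^\gamma)=xq^{\gamma'}$ with
$w\ne1$. The solution set has codimension one only if $w$ is a reflection, and
then it is a union of root divisors.
\end{proof}

Let $\xi\in X\otimes\Q$ satisfy $(\xi,\beta_i)>0$ for all $i$, and put
$t_i=q^{(\xi,\beta_i)}$. Suppose that $t_i=t_j$ whenever $\beta_i$ and
$\beta_j$ are conjugate, so that $t_\beta$ is defined for all $\beta\in R$. For
a primitive root $\beta$ set
\[
 \Delta_\beta=\frac{(e^\beta;q_\beta)_\infty}{(t_\beta e^\beta;q_\beta)_\infty},
 \qquad q_\beta=q^{(\beta,\beta)/2}.
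\]
In type $\mathsf C_n$ put $Q=q^{(\beta_n,\beta_n)/4}$, choose
$a_1,\dots,a_4\in\F$ with $a_1a_2a_3a_4=Qt_n$, and set, for a long root $\beta$,
\[
 \Delta_\beta=\frac{(e^\beta;Q)_\infty}{\prod_{k=1}^4(a_ke^{\beta/2};Q)_\infty}.
\]
In type $\mathsf C_n$ the product $\prod_{\beta\in R}\Delta_\beta$ is
Koornwinder's weight in base $Q$. In the other types it is Macdonald's weight
for the case \cite[(1.4.2)]{Mac03}. Put $\Delta^+=\prod_{\beta>0}\Delta_\beta$.
We only need the quotients $T_\gamma(\Delta^+)/\Delta^+$, which are finite
products.

\begin{thm}[Cherednik, Noumi, Sahi; see {\cite[\S\S4.4, 5.3]{Mac03}}]
\label{thm:mac}
Let $h\in\mathcal E$ be invariant under the action
$w\cdot\lambda=w(\lambda+\tilde\xi)-\tilde\xi$ of $W$. There is an admissible
operator $\cD_h$ with symbol $h$, and $h\mapsto\cD_h$ is an algebra
homomorphism. If $\gamma\in\Lambda^+$ and $\Newt h\subset\conv(W\gamma)$, then
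the shifts of $\cD_h$ lie in $\conv(W\gamma)$, and the coefficient of
$T_\gamma$ is a constant multiple of $T_\gamma(\Delta^+)/\Delta^+$.
\end{thm}

The $\cD_h$ are the restrictions to $\cA^W$ of the symmetric polynomials in
Cherednik's $Y$-operators. These are Laurent polynomials in the Hecke
parameters, so no genericity is required. The eigenvalues $h(\lambda)$ separate
the $\lambda\in\Lambda^+$. Hence there is a unique joint eigenfunction in
$\cA^W$ of the form $e^\lambda+\text{lower terms}$. It is the
\emph{Macdonald--Koornwinder polynomial} of degree $\lambda$.

\subsection{Spherical functions of type $(V',V)$}

\begin{defi}
Let $V$ be a $\B$-module and $V'$ a $\B'$-module. A \emph{spherical function
of type $(V',V)$} is a map $f\colon\U\to\Hom(V,V')$ whose entries are matrix
coefficients of finite-dimensional modules and which satisfies
\[
 f(b'ub)=b'f(u)b\qquad(b'\in\B',\ u\in\U,\ b\in\B).
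\]
It is \emph{zonal} if $V$ and $V'$ are given by the counit $\epsilon$. We use
the same terms for $\U_J$.
\end{defi}

By the Peter--Weyl decomposition, the space of spherical functions is
\[
 \bigoplus_{\lambda\in X^+}
 \Hom_{\B'}(L(\lambda),V')\otimes\Hom_\B(V,L(\lambda)).
\]
Elements of a single summand are called \emph{elementary}. By the coideal
property, $\psi f$ has the same type as $f$ if $\psi$ is zonal.

The $A$-weight spaces of $L=L_J(\lambda)$ that contain the highest and the
lowest weight vector are simple $\M$-modules. If $N$ is either of them,
Corollary~\ref{cor:cyclic}, applied to $L$ and $L^*$, shows that restriction
and projection give injections
\begin{equation}\label{eq:inj}
 \Hom_{\B'_J}(L,V')\hookrightarrow\Hom_\M(N,V'),\qquad
 \Hom_{\B_J}(V,L)\hookrightarrow\Hom_\M(V,N).
\end{equation}

Assume \eqref{eq:one}. Then $V$ and $V'$ share exactly one simple $\M$-module
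$\sigma$, and each contains it once. For $x\in A$ the value $f(x)$ lies in the
line $\Hom_\M(V,V')$. After choosing a generator of this line we obtain a
Laurent polynomial $\Res f$ on $A$. Its exponents lie in one coset of
$\Lambda$, because $A\cap H^\Theta$ acts on $\sigma$ by a character.

By \eqref{eq:inj}, each Peter--Weyl summand has dimension at most one. It can
be nonzero only if $\lambda+\Lambda$ is the highest weight of $\sigma$. When it
is nonzero, it contains a unique $f_\lambda$ with
\begin{equation}\label{eq:lead}
 \Res f_\lambda=e^{\tilde\lambda}+\text{lower terms}.
\end{equation}
In particular $\Res$ is injective. All this holds for $\U_J$ as well.

For $V=V'=\epsilon$ every $\lambda\in\Lambda^+$ occurs. This is Letzter's
quantum Cartan--Helgason theorem \cite{Let00}, \cite[Thm~3.4]{Let03}: for such
$\lambda$, both $L(\lambda)$ and $L(\lambda)^*$ contain a unique invariant line.
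That line has a nonzero component of weight $\lambda$, so it is also fixed by
$H^\Theta$. The parameters allowed in these references, together with their
conjugates under $H$, are Zariski dense. The existence of a nonzero invariant
is a closed condition, so it holds for all parameters.

The next result is also due to Letzter \cite{Let03}. We include a proof that
covers all parameters.

\begin{prop}\label{prop:zonal}
After conjugating $\B'$ by a suitable element of $A$, the map $\Res$ is an
isomorphism from the algebra of zonal functions onto $\cA^W$.
\end{prop}

\begin{proof}
Let $J=J_i$. The $\U_J$-summand $L_J(\mu_i)$ of $L(\mu_i)$ carries a zonal
function for $\U_J$, whose restriction has the form
\[
 \phi_i=e^{\mu_i}+k_ie^{\mu_i-\beta_i/2}+l_ie^{\mu_i-\beta_i}.
\]
Here $l_i\ne0$, by \eqref{eq:inj} for the lowest weight. The $e^{\pm\mu_j}$
with $j\ne i$ are also restrictions of zonal functions for $\U_J$. By
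\eqref{eq:lead} and induction on $\pair{\lambda}{\beta_i}$, every zonal
function for $\U_J$ restricts to a polynomial in these and $\phi_i$.

Choose $x_0\in A$ with $x_0(\beta_i)=l_i$ for all $i$. Replacing $\B'$ by
$x_0^{-1}\B'x_0$ replaces $f(u)$ by $f(x_0u)$, and makes every $l_i$ equal
to $1$. Then $\phi_i$ is $r_i$-invariant. A zonal function for $\U$ is zonal
for every $\U_{J_i}$, so its restriction is $W$-invariant. Surjectivity follows
from \eqref{eq:lead}.
\end{proof}

\begin{rem}\label{rem:standing}
We call $(\B',\B)$ \emph{normalized} if all $l_i$ equal $1$. Normalizing only
translates the variable on $A$. In Sections~\ref{sec:construct}--\ref{sec:iden}
we assume that the pair is normalized, that \eqref{eq:one} holds, and that
there is a nonzero spherical function of type $(V',V)$.
\end{rem}

\section{Constructing the polynomials}\label{sec:construct}

\subsection{The bottom of the well}

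Let $S\subset X^+$ be the set of highest weights of the nonzero elementary
spherical functions of type $(V',V)$. Fix $\lambda_1\in S$, so that
$S\subset\lambda_1+\Lambda$.

\begin{prop}\label{prop:well}
A dominant weight $\lambda\in\lambda_1+\Lambda$ lies in $S$ if and only if
\begin{equation}\label{eq:crit}
 \Hom_{\B'_{J_i}}(L_{J_i}(\lambda),V')\ne0\quad\text{and}\quad
 \Hom_{\B_{J_i}}(V,L_{J_i}(\lambda))\ne0
\end{equation}
for $i=1,\dots,n$. Moreover, $S=\lambda_0+\Lambda^+$ for a unique $\lambda_0$.
\end{prop}

\begin{proof}
Multiplying by zonal functions and using \eqref{eq:lead}, we get
$S+\Lambda^+\subset S$. The conditions \eqref{eq:crit} are necessary, by
restriction and projection to the summand $L_{J_i}(\lambda)$ of $L(\lambda)$.

For the converse, let $v'\in V'$ be a highest weight vector of $\sigma$. For
$u\in\U^-$, Lemma~\ref{lem:iwasawa} gives $b_k\in\B'$ and $\gamma_k\in\Lambda$
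such that
\[
 uv_\lambda=\sum_kq^{-(\gamma_k,\lambda)}b_kv_\lambda
\]
for every highest weight vector $v_\lambda$ of any weight $\lambda$. If
$u\in\U_J$, we can take $b_k\in\B'_J$. Put
$p_u(\lambda)=\sum_kq^{-(\gamma_k,\lambda)}b_kv'$. For $\lambda\in S$ this is the
image of $uv_\lambda$ under the $\B'$-map $L(\lambda)\to V'$ with
$v_\lambda\mapsto v'$.

A linear relation between characters of $\Lambda$ that holds on $\Lambda^+$
holds on $\Lambda$. Hence, on $\lambda_1+\Lambda$, the function $p_u$ is
independent of choices and linear in $u$. For every
$\lambda\in\lambda_1+\Lambda$ we thus get a linear map
$\Phi_\lambda\colon uv_\lambda\mapsto p_u(\lambda)$ from the Verma module to
$V'$. By the triangular decomposition, the equation
$\Phi_\lambda(buv_\lambda)=b\,\Phi_\lambda(uv_\lambda)$ for $b\in\B'$ is again a
linear relation between characters. It holds on $\lambda_1+\Lambda^+$, so
$\Phi_\lambda$ is always $\B'$-linear.

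Let $\lambda$ be dominant and put $u_j=F_j^{\pair{\lambda}{\alpha_j}+1}$. By
Corollary~\ref{cor:cyclic}, $\U u_jv_\lambda=\B'u_jv_\lambda$. So $\Phi_\lambda$
factors through $L(\lambda)$ as soon as $p_{u_j}(\lambda)=0$ for all $j\in I$.
For $j\in I_\bullet$ the element $u_j$ is the same on the whole coset, so
$p_{u_j}$ vanishes on $S$ and therefore identically. For $j\in\{i,\tau i\}$,
the first condition in \eqref{eq:crit} gives a $\B'_{J_i}$-map
$L_{J_i}(\lambda)\to V'$ with $v_\lambda\mapsto v'$. It sends $u_jv_\lambda=0$
to $p_{u_j}(\lambda)$. Thus $\Hom_{\B'}(L(\lambda),V')\neq0$. The same argument
for the right modules $L(\lambda)^*$ and $V^*$, using
$\cP_N\subset\cP_N^-\B$, gives $\Hom_\B(V,L(\lambda))\ne0$.

Finally, write $\lambda=\lambda_1+\sum_i k_i\mu_i$. By \eqref{eq:twist},
dominance on $J_i$ and the $i$-th condition \eqref{eq:crit} depend only on
$k_i$. So $S$ is a product of $n$ subsets of $\Z$. Each of them is nonempty,
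bounded below, and stable under adding $1$.
\end{proof}

By Propositions~\ref{prop:zonal} and~\ref{prop:well} and triangularity, the
spherical functions form a free module over the zonal functions, with
generator $f_{\lambda_0}$.

\begin{defi}
For $\lambda\in\Lambda^+$ put
\[
 P_\lambda=\frac{\Res f_{\lambda_0+\lambda}}{\Res f_{\lambda_0}}
 =e^\lambda+\text{lower terms}.
\]
These polynomials form a basis of $\cA^W$. From now on $\xi=\lambda_0+\rho$
and $t_i=q^{(\xi,\beta_i)}$.
\end{defi}

\subsection{Radial parts of the centre}

For $\nu\in X^+$ put $\gamma_\nu=\nu-\Theta\nu\in\Lambda^+$ and
\[
 h_\nu(\lambda)=\chi_\nu(K_{2\lambda}K_{2\xi})
 =\sum_\eta\dim L(\nu)_\eta\;q^{2(\eta,\xi)}\,q^{(\eta-\Theta\eta,\lambda)}
 \qquad(\lambda\in\Lambda).
\]
No cancellation is possible in this sum, so $\Newt h_\nu=\conv(W\gamma_\nu)$.

\begin{prop}\label{prop:radial}
There are commuting admissible operators $D_\nu$, $\nu\in X^+$, with
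$D_\nu P_\lambda=h_\nu(\lambda)P_\lambda$. The operator $D_\nu$ has symbol
$h_\nu$, and its shifts lie in $\conv(W\gamma_\nu)$.
\end{prop}

\begin{proof}
Let $f$ be spherical, $x\in A$ and $u\in\cP_N$. Write $u$ as a sum of terms
$u^-b$, with $u^-$ a word in $\cP_N^-$ and $b\in\B$. If $u^-$ has no
$F$-letter, it lies in some $K_{-\gamma}\M$. Otherwise
$xu^-=e^{-\eta}(x)\,u^-x$, where $\eta$ is a nonempty sum of
$\tilde\alpha_i$'s. In that case expand $u^-$ in $\B'\cP_N^+$, and move the
words from $\cP_N^+$ back to the right of $x$. This gives a further factor
$e^{-\eta'}(x)$, where $\eta'$ is a possibly empty sum of $\tilde\alpha_i$'s.
We obtain a finite identity
\[
 f(xu)=\sum_\gamma\phi_\gamma\bigl(f(xK_{-\gamma})\bigr)
 +\sum_ke^{-\eta_k}(x)\,\phi'_k\bigl(f(xu_k)\bigr).
\]
Here $u_k\in\cP_N$, each $\eta_k$ is a nonempty sum of $\tilde\alpha_i$'s, and
each $\gamma$ is a sum of at most $N$ elements of $\Gamma$. The endomorphisms
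$\phi_\gamma,\phi'_k$ of $\Hom(V,V')$ do not depend on $f$ or $x$.

Iterate this identity. For fixed $f$ the exponents of all the functions
$f(xu_k)$ lie in one finite set, so the remainders tend to zero as formal
series. Thus $f(xu)$ is a finite combination of the $f(xK_{-\gamma})$, with
coefficients that are formal series in the $e^{-\tilde\alpha_i}$ and do not
depend on $f$.

By \eqref{eq:centre}, and since $K_{\nu+\Theta\nu}\in H^\Theta$, we have
$z_\nu\in K_{\gamma_\nu}\cP_N$ for some $N$. Apply the above to $f(xz_\nu)$ and
project onto the line $\Hom_\M(V,V')$. All restrictions have their exponents in
one coset of $\Lambda$, so we may discard the terms of the coefficients with
exponents outside $\Lambda$. Conjugating by $\Res f_{\lambda_0}$ gives an
operator $D_\nu$ with $D_\nu P_\lambda=h_\nu(\lambda)P_\lambda$, whose shifts lie
in $\Lambda$ and are $\le\gamma_\nu$. It is admissible, and comparing leading
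terms gives its symbol. By Lemma~\ref{lem:adm} the $D_\nu$ commute and the set
of shifts is $W$-stable. Hence the shifts lie in $\conv(W\gamma_\nu)$.
\end{proof}

\section{Rank one limits}\label{sec:rank}

\subsection{Operators in one variable}

Let $Tz=Qz$, with $Q$ a positive power of $q$. We consider admissible operators
$\sum_kd_k(z)T^k$ on $\F[z+z^{-1}]$. By Lemma~\ref{lem:adm} the $d_k$ are
rational and $d_{-k}(z)=d_k(z^{-1})$. The \emph{order} is the largest $k$ with
$d_k\ne0$.

Suppose that $dT^m$ and $d'T^{m'}$ are the top terms of two commuting
operators, with $m>0$. Then $d\cdot T^m(d')=d'\cdot T^{m'}(d)$. A rational
function fixed by $T^m$ is constant. Therefore
\begin{equation}\label{eq:top}
 d'\text{ is determined up to a scalar by $d$, $m$ and $m'$.}
\end{equation}

\begin{lem}\label{lem:bochner}
Let $\mathcal L$ be admissible of order one, with $d_1(0)d_1(\infty)\ne0$. Then
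$\mathcal L=d_1(z)(T-1)+d_1(z^{-1})(T^{-1}-1)+\mathrm{const}$, and
\begin{equation}\label{eq:AW}
 d_1(z)=d_1(0)\frac{\prod_{k=1}^4(1-a_kz)}{(1-z^2)(1-Qz^2)}
\end{equation}
for some $a_k\in\F^\times$. If $d_0=0$ and $d_1$ is even, then
$d_1(z)=d_1(0)(1-tz^2)/(1-z^2)$ for some $t\in\F^\times$. Every admissible
operator commuting with $\mathcal L$ is a polynomial in $\mathcal L$.
\end{lem}

\begin{proof}
The function $\mathcal L(1)$ is symmetric and bounded at infinity, hence
constant. This gives the form of $\mathcal L$. Put
$\mathcal L^\circ=\mathcal L-\mathcal L(1)$, $Z=z+z^{-1}$ and
$Z_\pm=T^{\pm1}Z$. Then
\[
 d_1\cdot(Z_+-Z)(Z_+-Z_-)=\mathcal L^\circ(Z^2)-(Z+Z_-)\mathcal L^\circ(Z)
\]
is a Laurent polynomial. So $d_1(z)(1-z^2)(1-Qz^2)$ is a Laurent polynomial.
The limits at $0$ and $\infty$ show that it is a quartic with nonzero constant
term, which is \eqref{eq:AW}. If $d_0=0$, then $d_1(z)+d_1(z^{-1})$ is
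constant, so $d_1$ has no pole at $z^2=Q^{-1}$. This gives the second formula.

If $\mathcal L'$ has order $m$ and commutes with $\mathcal L$, then by
\eqref{eq:top} some multiple of $\mathcal L^m$ has the same top term. By
symmetry it also has the same bottom term. Subtract it and use induction
on $m$.
\end{proof}

\subsection{Reduction to one variable}

Fix $i$, and put $z=e^{\beta_i/2}$, $T=T_{\beta_i/2}$ and
$Q=q^{(\beta_i,\beta_i)/4}$. Write $\lambda^\perp$ for the projection of
$\lambda\in\fa$ to $\beta_i^\perp$. If a series has its exponents in
$\lambda-C$, its \emph{$i$-part} is the sum of its terms with exponents in
$\lambda+\R\beta_i$. Taking $i$-parts is multiplicative. For an admissible
operator $D$ and $\delta\in\beta_i^\perp$ put
\[
 D^\delta=\sum_k\bigl(\text{$i$-part of }d_{\delta+k\beta_i/2}\bigr)T^k .
\]
If $P$ has its exponents in $\lambda-C$ and has $i$-part
$e^{\lambda^\perp}p(z)$, then the $i$-part of $DP$ is
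\begin{equation}\label{eq:wall}
 e^{\lambda^\perp}\sum_\delta q^{(\delta,\lambda)}D^\delta p .
\end{equation}
For each $k\ge0$ the functions $q^{(\delta,\lambda)}$ are linearly independent
on the set of $\lambda\in\Lambda^+$ with $\pair{\lambda}{\beta_i}=k$. Taking
$P=m_\lambda$ therefore shows that every $D^\delta$ is admissible.

The $i$-part of $\Res f_\lambda$ is the restriction of the spherical function of
$L_{J_i}(\lambda)$. By \eqref{eq:twist}, the $i$-part of $P_\lambda$ is thus
$e^{\lambda^\perp}p_k(z)$, where $p_k$ depends only on
$k=\pair{\lambda}{\beta_i}$. Taking $P=P_\lambda$ in \eqref{eq:wall} shows that
all $D_\nu^\delta$ are diagonal in the basis $(p_k)_{k\ge0}$. In particular they
commute.

\begin{prop}\label{prop:wall}
The span of the $D_\nu^\delta$ contains an operator $\mathcal L_i$ as in
Lemma~\ref{lem:bochner}. If $\beta_i$ is primitive, its top coefficient is a
multiple of $(1-t_iz^2)/(1-z^2)$. Otherwise its top coefficient is of the form
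\eqref{eq:AW} with $a_1a_2a_3a_4=Qt_i$. Every $h_\nu$ is invariant under
$\lambda\mapsto r_i(\lambda+\tilde\xi)-\tilde\xi$.
\end{prop}

\begin{proof}
\emph{Existence.} Unless the diagram is $\mathsf{FII}$, there is a
$\nu\in X^+$ with
\begin{equation}\label{eq:small}
 \pair{\gamma_\nu}{\beta_i}=1 .
\end{equation}
If $\tau i\ne i$ or $\Theta\alpha_i=-\alpha_i$, take $\nu=\omega_i$. Otherwise
the rank one subdiagram is $\mathsf{AII}_3$, $\mathsf{CII}$, $\mathsf{BII}$ or
$\mathsf{DII}$. In the first two cases take the fundamental weight of its vector
representation, and in the last two that of a spin representation. In each case
$\gamma_\nu$ and $\mu_i$ agree on the subdiagram. Put
$\mathcal L_i=D_\nu^{\delta}$ with $\delta=\gamma_\nu^\perp$. Its shifts come
from the segment $[r_i\gamma_\nu,\gamma_\nu]$, so its order is at most one. The
limits $d_1(\infty)$ and $d_1(0)$ are the coefficients of $h_\nu$ at the ends of
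this segment, and these are nonzero.

Type $\mathsf{FII}$ has rank one, with $\Lambda=\Z\omega_4$. Put
$Y=q^{(\omega_4,\lambda+\xi)}$. Let $\kappa_7$ and $\kappa_8$ be the values at
$K_{2(\xi-\tilde\xi)}$ of the vector and spin characters of the black
subdiagram $\mathsf B_3$. The modules of dimension $26$ and $52$ give
\begin{align*}
 h_{\omega_4}&=(Y^2+Y^{-2})+\kappa_8(Y+Y^{-1})+\mathrm{const},\\
 h_{\omega_1}&=\kappa_7(Y^2+Y^{-2})+\kappa_8(Y+Y^{-1})+\mathrm{const}.
\end{align*}
By \eqref{eq:top} the top terms cancel in
$\mathcal L_i=\kappa_7D_{\omega_4}-D_{\omega_1}$. Its symbol is
$(\kappa_7-1)\kappa_8(Y+Y^{-1})+\mathrm{const}$. Both $\kappa_7-1$ and
$\kappa_8$ are nonempty sums of powers of $q$, so $\mathcal L_i$ is as required.

\emph{Invariance.} The symbol of $\mathcal L_i$ is
$d_1(\infty)(Q^k+\kappa Q^{-k})+\mathrm{const}$, where
$\kappa=d_1(0)/d_1(\infty)$. By Lemma~\ref{lem:bochner}, every $D_\nu^\delta$ is
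a polynomial in $\mathcal L_i$. Define $b\in A$ by
$e^{\gamma/2}(b)=\kappa^{\pair{\gamma}{\beta_i}}$ for $\gamma\in\Lambda$. Then
every $h_\nu$, as a function on $A$, is invariant under $y\mapsto b\,r_i(y)$.
Since the $\chi_\nu$ separate orbits and $A$ is irreducible, there is a single
$w\in W_{\mathfrak g}$ with
\[
 w(yK_{2\xi})=b\,r_i(y)K_{2\xi}\qquad\text{for all }y\in A .
\]
Thus $b=K_{2(w\xi-\xi)}$, and $w$ acts on $\fa$ as $r_i$. As $b\in A$, the vector
$w\xi-\xi$ lies in $\fa$, so it equals $r_i\tilde\xi-\tilde\xi$. This proves the
invariance of $h_\nu$, and it gives $\kappa=t_i^{-1}$.

\emph{The top coefficient.} If $\beta_i$ is primitive, then $\mathcal L_i$ has
$d_0=0$ and $d_1$ even. In both cases the claim now follows from
Lemma~\ref{lem:bochner} and $d_1(\infty)/d_1(0)=t_i$.
\end{proof}

In type $\mathsf C_n$ we let $a_1,\dots,a_4$ be the parameters of
$\mathcal L_n$. The $p_k$ for $i=n$ are the Askey--Wilson polynomials with these
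parameters. By Proposition~\ref{prop:well} and \eqref{eq:top}, the parameters
depend, up to order, only on the restrictions of $V$ and $V'$ to $\B_{J_n}$ and
$\B'_{J_n}$.

\subsection{Conjugate simple roots}

The rank one limits define a Macdonald--Koornwinder weight only if they agree on
conjugate roots. The commutativity of the $D_\nu$ forces this.

\begin{prop}\label{prop:conj}
If $\beta_i$ and $\beta_j$ are $W$-conjugate, then $t_i=t_j$.
\end{prop}

\begin{proof}
Take $\nu$ regular dominant, so that $\gamma=\gamma_\nu$ is regular. Let $d$ be
the coefficient of $T_\gamma$ in $D_\nu$, and write $d=N/M$ in lowest terms. By
Lemma~\ref{lem:adm}, $\Newt M$ is a Minkowski sum of segments parallel to roots.
Every $wd=d_{w\gamma}$ is a series in the $e^{-\beta}$, $\beta\in C$, with
nonzero constant term. So a linear form in any open chamber has the same maximum
on $\Newt N$ as on $\Newt M$. Hence $\Newt N=\Newt M$.

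We claim that the zeros of $d$ also lie on root divisors. Suppose that $Z$ is a
component of $N=0$ which is not a root divisor. Let $O\cong\Lambda/\Lambda_Z$ be
its orbit under the shifts. For any $\nu'\in X^+$ let $d'$ be the coefficient of
$T_{\gamma'}$ in $D_{\nu'}$, where $\gamma'=\gamma_{\nu'}$. Commutativity gives
$d\cdot T_\gamma(d')=d'\cdot T_{\gamma'}(d)$. For the parts of the divisors
supported on $O$ this reads
\[
 (1-T_{\gamma'})\operatorname{div}_Od=(1-T_\gamma)\operatorname{div}_Od'.
\]
Push this forward to $\Lambda/(\Lambda_Z+\Z\gamma)$. The right side becomes zero.
The image of $\operatorname{div}_Od$ is nonzero, because $d$ has no poles in
$O$. It is finitely supported and invariant under $\gamma'$, so $\gamma'$ has
finite order in the quotient. The $\gamma'$ span $\fa$, so $\Lambda_Z$ has rank
at least $n-1$. Therefore $Z$ has an equation $e^\delta=\mathrm{const}$, and
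$\Newt N$ has an edge parallel to $\delta$. As $\Newt N=\Newt M$, the vector
$\delta$ is parallel to a root. This contradiction proves the claim.

It follows that $d$ is a constant times $\prod_{\beta>0}g_\beta(e^{-\beta/2})$,
with rational functions $g_\beta$ satisfying $g_\beta(0)=1$. Let $\kappa_\beta$
be the leading coefficient of $g_\beta$ at infinity. Up to a factor independent
of $w$, the constant term of $w^{-1}d$ is the product of the $\kappa_\beta$ over
the $\beta>0$ with $w^{-1}\beta<0$. That constant term is also the coefficient
of $h_\nu$ at $w^{-1}\gamma$. By the invariance of $h_\nu$ it is a fixed multiple
of $q^{(w^{-1}\gamma,\xi)}$. If $w\beta_j=\beta>0$, comparing $w$ with $wr_j$
gives
\[
 \kappa_\beta=t_j^{-\pair{\gamma}{\beta}} .
\]
Apply this to $\beta=\beta_i$, once with $w\beta_j=\beta_i$ and once with $w=1$
and $i$ in place of $j$. Since $\pair{\gamma}{\beta_i}>0$ and $t_i,t_j$ are
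powers of $q$, we get $t_i=t_j$.
\end{proof}

\section{Identification of the polynomials}\label{sec:iden}

\begin{thm}\label{thm:main}
Let $(\B',\B)$ be a normalized pair for any irreducible Satake diagram. Let $V$
and $V'$ be modules with $\dim\Hom_\M(V,V')=1$ that admit a nonzero spherical
function. Then the elementary spherical functions of type $(V',V)$ are the
multiples of the $f_{\lambda_0+\lambda}$, $\lambda\in\Lambda^+$, and
\[
 \Res f_{\lambda_0+\lambda}=P_\lambda\cdot\Res f_{\lambda_0},
\]
where $P_\lambda$ is the Macdonald--Koornwinder polynomial for $R$ with the
following parameters.
\begin{enumerate}
\item[(i)] At a primitive simple root $\beta_i$ the parameter is
$t_i=q^{(\lambda_0+\rho,\beta_i)}$.
\item[(ii)] At the long root of type $\mathsf C_n$ the parameters are the
Askey--Wilson parameters $a_1,\dots,a_4$ of the rank one subdiagram $J_n$. They
satisfy $a_1a_2a_3a_4=Q\,q^{(\lambda_0+\rho,\beta_n)}$.
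\end{enumerate}
Moreover, $D_\nu=\cD_{h_\nu}$ for every $\nu\in X^+$.
\end{thm}

\begin{proof}
By Propositions~\ref{prop:wall} and~\ref{prop:conj}, Theorem~\ref{thm:mac}
applies to these parameters and to each $h_\nu$. If $n=1$, then $\mathcal L_1$
is the Askey--Wilson operator up to an affine change, and the theorem follows.
Let $n\ge2$. The $h_\nu$ separate the dominant weights, so it suffices to prove
that the operators $\Omega_\nu=D_\nu-\cD_{h_\nu}$ vanish.

Suppose they do not. Fix a linear height function that is positive on the
$\beta_i$. Choose $\beta\in C$ of least height such that the functions
$g_\nu=\Omega_\nu[\beta]$ are not all zero. The symbols agree, so $\beta\ne0$. Put
\[
 \delta_\nu(\lambda)=h_\nu(\lambda-\beta)-h_\nu(\lambda).
\]
Both families of operators are commutative. Taking the coefficient of
$e^{\lambda-\beta}$ in
$\bigl([D_\nu,D_{\nu'}]-[\cD_{h_\nu},\cD_{h_{\nu'}}]\bigr)e^\lambda=0$ gives
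$\delta_\nu g_{\nu'}=\delta_{\nu'}g_\nu$. If $\nu$ is chosen with
$(w\gamma_\nu,\beta)\ne0$ for all $w\in W$, then
$\Newt\delta_\nu=\conv(W\gamma_\nu)$, and in particular $\delta_\nu\ne0$. So there
are coprime nonzero $N,M\in\mathcal E$ with
\begin{equation}\label{eq:NM}
 Mg_\nu=N\delta_\nu\qquad\text{for all }\nu\in X^+ .
\end{equation}
Let $A_\beta\subset A$ be the subtorus of codimension one that contains the
$K_\eta$ with $\eta\in\Lambda\otimes\Q$ and $\eta\perp\beta$.

\emph{Step 1. An irreducible hypersurface $Y\subset A$ on which all $\delta_\nu$
vanish is a coset of $A_\beta$.} There is a single $w\in W_{\mathfrak g}$ with
$w(yK_{2\xi})=yK_{2\xi-2\beta}$ for all $y\in Y$. So $Y$ lies in a coset of the
group of $w$-fixed points in $A$, and the fixed space $\fa^w$ has codimension at
most one. Evaluating the equation at a weight $\eta\in\fa^w\cap X$ gives
$(\beta,\eta)=0$. Hence $\fa^w=\beta^\perp$, which proves the claim.

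\emph{Step 2. After multiplication by a common unit, $N$ and $M$ are supported
on $\R\beta$.} For $M$ this follows from Step~1, since $M$ divides every
$\delta_\nu$. For $\nu$ as chosen above we have
$\Newt g_\nu\subset\conv(W\gamma_\nu)=\Newt\delta_\nu$. By \eqref{eq:NM},
\[
 \Newt N+\Newt\delta_\nu\subset\Newt M+\Newt\delta_\nu ,
\]
and therefore $\Newt N\subset\Newt M$.

\emph{Step 3. The vector $\beta$ is a multiple of a simple root.} Choose $i$ with
$(\beta,\beta_i)>0$, and let $\lambda\in\Lambda^+$ be fixed by $r_i$. By the
choice of $\beta$, the coefficient of $e^{\lambda-\beta}$ in $\Omega_\nu m_\lambda$
is $g_\nu(\lambda)$, and no exponent of greater height occurs. But
$\Omega_\nu m_\lambda$ is $W$-invariant, and $r_i(\lambda-\beta)$ has greater
height than $\lambda-\beta$. Hence $g_\nu(\lambda)=0$. So every $g_\nu$ vanishes
on $A_{\beta_i}$. By \eqref{eq:NM}, either $N$ or all the $\delta_\nu$ vanish
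there. By Step~2 in the first case and Step~1 in the second,
$A_{\beta_i}=A_\beta$. Thus $\beta\in\R\beta_i$.

\emph{Step 4. The contradiction.} Since $n\ge2$, we can take $\nu$ as in
\eqref{eq:small}. By Theorem~\ref{thm:mac} and Proposition~\ref{prop:wall}, the
operator $(\cD_{h_\nu})^{\gamma_\nu^\perp}$ is admissible of order one, has the
same symbol as $\mathcal L_i$, and has a proportional top coefficient. By
Lemma~\ref{lem:bochner} it equals $\mathcal L_i=D_\nu^{\gamma_\nu^\perp}$. So
$g_\nu$ has no monomial on the line $\gamma_\nu+\R\beta$. The function
$\delta_\nu$ does have one, at $\gamma_\nu$, because $(\gamma_\nu,\beta)\ne0$.
Comparing the parts of \eqref{eq:NM} supported on this line, and using Step~2,
we find $N=0$. This is a contradiction.
\end{proof}

\begin{rem}
For the zonal functions of types $\mathsf{AI}$ and $\mathsf{AII}$, part (i) gives
$(q_\beta,t)=(q^4,q^2)$ and $(q^2,q^4)$, as in \cite{Let04}. For $\mathsf{FII}$,
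part (ii) gives $Q=q^2$ and $a_1a_2a_3a_4=q^{24}$. This agrees with the
parameters $(q^{11},-q^7,q^5,-q)$ of \cite{Han26}.
\end{rem}

We now evaluate the $a_k$ for Hermitian pairs with reduced restricted root
system. These are the pairs with $\alpha_n\in\Lambda$, and then
$\beta_n=2\alpha_n$. Put $p=q_n$, so that $Q=p^2$, and write
$[u]=(u-u^{-1})/(p-p^{-1})$. Conjugating $\B$ and $\B'$ by the same element of $A$
does not change the restrictions, so we may assume $c_n=p^{-1}$. Write
\[
 s_n=[u],\qquad s_n'=p\,[u'].
\]
The elements $B_n$ and $B_n'$ commute with $\M$, so they act by scalars on the
copies of $\sigma$ in $V$ and $V'$. By \eqref{eq:crit} these scalars are
eigenvalues on the $U_p(\mathfrak{sl}_2)$-module of highest weight
$m=\pair{\lambda_0}{\alpha_n}$. By \cite{Koo93} they therefore have the form
\[
 [up^{l}]\quad\text{and}\quad p\,[u'p^{l'}],\qquad
 l,l'\in\{-m,-m+2,\dots,m\}.
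\]

\begin{thm}\label{thm:tube}
Put $j=(l+l')/2$ and $k=(l-l')/2$, and write $j_\pm=\max(\pm j,0)$ and
$k_\pm=\max(\pm k,0)$. Then
\[
 (a_1,a_2,a_3,a_4)=\Bigl(-puu'Q^{j_+},\ -\frac{p}{uu'}Q^{j_-},\
 \frac{pu}{u'}Q^{k_+},\ \frac{pu'}{u}Q^{k_-}\Bigr).
\]
\end{thm}

For $u=u'=1$ and $l=l'$ this is $(-pQ^{|l|},-p,p,p)$ up to order, as in
\cite{Mee25}. The calculation for $\mathfrak{sl}_2$ goes back to
\cite{Koo93,Koe96}, and the product construction below is taken from
\cite{Mee25}. We give the details in our conventions.

\begin{proof}
Drop the index $n$ from $F_n,G_n,K_n$, and put $z=e^{\alpha_n}$. The $n$-part of
$\Res f_\lambda$ is, up to a monomial, the restriction of a matrix coefficient of
$U_p(\mathfrak{sl}_2)$ between eigenvectors of $B_n'$ and $B_n$ with the above
eigenvalues. Let $a_1^0,\dots,a_4^0$ be the claimed parameters for $j=k=0$.

For the moment write $c_n'=\varrho^2p^{-1}$ and $s_n'=\varrho[u']$. For signs
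$\varepsilon,\varepsilon'$, the two-dimensional module has a matrix coefficient
with eigenvalues $[up^\varepsilon]$ and $\varrho[u'p^{\varepsilon'}]$, whose
restriction is
\[
 z^{1/2}\bigl(1+\varepsilon\varepsilon'\varrho\,
 u^\varepsilon u'^{\,\varepsilon'}z^{-1}\bigr).
\]
We have $\Delta(B_n)=B_n\otimes K^{-1}+1\otimes(B_n-s_nK^{-1})$. So these
functions can be multiplied, provided that $(u,u')$ is replaced by
$(up^\varepsilon,u'p^{\varepsilon'})$ after each factor. The signs $(+,+)$
followed by $(-,-)$ give a zonal function whose coefficient of $z^{-1}$ is
$\varrho^2p^{-2}$. The pair is normalized, so we may take $\varrho=p$.

Now take $|j|$ factors with signs $\operatorname{sgn}(j)(+,+)$ and $|k|$ factors
with signs $\operatorname{sgn}(k)(+,-)$. The product has the required eigenvalues
and restricts to
\[
 g(z)=z^{(|j|+|k|)/2}\,(a_1^0/z;Q)_{j_+}(a_2^0/z;Q)_{j_-}
 (a_3^0/z;Q)_{k_+}(a_4^0/z;Q)_{k_-}.
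\]
We have $|j|+|k|=\max(|l|,|l'|)\le m$. By Proposition~\ref{prop:well}, no highest
weight below $m$ of the same parity admits these eigenvalues. So $|j|+|k|=m$, and
$g$ is the $n$-part of $\Res f_{\lambda_0}$, up to a monomial.

Next consider the Casimir element $(p-p^{-1})^2FGK+pK+p^{-1}K^{-1}$. Put $v=up^l$
and $v'=u'p^{l'}$, and let $f$ be any matrix coefficient with these eigenvalues.
For $\zeta\in\{1,F\}$, modulo terms with a factor $K^{-1}$, we have
\begin{align*}
 f(x\zeta F)+p^{-1}f(x\zeta G)&\equiv[v]\,f(x\zeta),\\
 z\,f(xF\zeta)+pz^{-1}f(xG\zeta)&\equiv p\,[v']\,f(x\zeta).
\end{align*}
Using $GF=QFG+Q(1-K^{-2})/(p-p^{-1})$, we solve these equations and find
\[
 f(xF)\equiv\frac{p[v']z-Q[v]}{z^2-Q}f(x),\qquad
 f(xFG)\equiv\frac{pz(z[v]-p[v'])f(xF)+Q^2f(x)/(p-p^{-1})}{z^2-Q^2}.
\]
The factor $K$ replaces $z$ by $Qz$. So the radial part of the Casimir element
has order one, with top coefficient
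\[
 \frac{(1-a_1^0Q^jz)(1-a_2^0Q^{-j}z)(1-a_3^0Q^kz)(1-a_4^0Q^{-k}z)}
 {p\,(1-z^2)(1-Qz^2)} .
\]
Conjugation by $g$ multiplies this by $g(Qz)/g(z)$. Since
$a_1^0a_2^0=a_3^0a_4^0=Q$, the effect is, up to a constant, to replace each
negative exponent among $\pm j,\pm k$ by $0$. The conjugated operator is diagonal
in the basis of $n$-parts of the $P_\lambda$, so it commutes with $\mathcal L_n$.
By \eqref{eq:top} their top coefficients are proportional.
\end{proof}

\section{Some examples}\label{sec:appl}

\subsection{Deforming $K$-types}

Let $\mathcal O\subset\F$ be the ring of power series in $q-1$ over
$\overline\Q$ that are algebraic over $\Q(q)$. It is a Henselian discrete
valuation ring. Suppose that the parameters of $\B$ lie in $\mathcal O$, and that
at $q=1$ its generators become the usual generators of the fixed Lie algebra of
an involution. Let $K$ be the fixed subgroup in the simply connected group, and
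put $M=Z_K(A)$. The next statement is a variant of the specialization results in
\cite{Let00,MS25}.

\begin{prop}\label{prop:deform}
For each finite-dimensional $K$-module $\pi$ there is a $\B$-module $V_\pi$ with
the same $H^\Theta$-character, such that $\Hom_\B(V_\pi,L(\lambda))$ and
$\Hom_\B(L(\lambda),V_\pi)$ have their classical dimensions for all $\lambda$.
\end{prop}

\begin{proof}
For finite-dimensional $\U$-modules $N$ and $N'$, the coideal property gives
$\Hom_\B(N,N')=(N'\otimes N^*)^\B$. By the Cartan--Helgason theorem this space has
its classical dimension. The $\B$-maps that respect the standard
$\mathcal O$-lattices form a saturated submodule of all lattice maps, and they
reduce to $K$-maps at $q=1$. By the dimension count, every $K$-map lifts. Realize
$\pi$ as the image of an idempotent $K$-endomorphism of the specialization of some
$N$. Since $\mathcal O$ is Henselian, it lifts to an idempotent $\B$-endomorphism.
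Let $V_\pi$ be its image. The lifted idempotent cuts out direct summands of the
weight spaces and of the lattices of $\B$-maps, and their ranks can be read off
at $q=1$.
\end{proof}

Let $\pi,\pi'$ be $K$-modules with $\dim\Hom_M(\pi,\pi')=1$. The
$H^\Theta$-character determines the $\M$-multiplicities, so $V_\pi$ and $V_{\pi'}$
satisfy \eqref{eq:one}. A generic double coset is closed and isomorphic to
$(K\times K)/M$ \cite{Ric82}. So there is a nonzero classical spherical function,
and hence a quantum one. Thus Theorem~\ref{thm:main} applies to \emph{every} such
pair, after normalizing. The weight $\lambda_0$ is the classical one. It is found
from \eqref{eq:crit} at $q=1$, that is, from the rank one modules generated by the
common $M$-type.

\subsection{Complex Grassmannians}

Let $K=S(GL_m\times GL_n)\subset SL_{m+n}$ with $m>n\ge2$. For a character $\chi$
of $K$ and an integer $\kappa\ge0$ take
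\[
 \pi=\chi\otimes S^{\kappa n}(\C^n)\otimes{\det}_n^{-\kappa},\qquad\pi'=\chi .
\]
The common $M$-type is spanned by the monomial $(x_1\cdots x_n)^\kappa$. For $i<n$
it generates $S^{2\kappa}(\C^2)$ under the diagonal subgroup of
$SL_2\times SL_2$. So $\lambda_0$ has label $\kappa$ at the nodes $i$ and $\tau i$.
We obtain Koornwinder polynomials with
\[
 Q=q^2,\qquad t=Q^{\kappa+1}.
\]
For weight reasons $B_n$ and $B_{\tau n}$ act by zero on $V_\pi$. So $\sigma$ is a
direct summand over $\B_{J_n}$, isomorphic to the restriction of $V_\chi$.
Consequently $a_1,\dots,a_4$ are the same as for $\kappa=0$, where they are given
in \cite{Mee25,Sch26}. In the notation of \cite{Mee25}, the labels
$k_1,\dots,k_4$ are unchanged and $k_5=1$ becomes $\kappa+1$. The analogous result
for $m=n$ is due to Oblomkov and Stokman \cite{OS05}.

\subsection{Further cases}

\paragraph{Type $\mathsf{CI}$.} Let $K=GL_n\subset Sp_{2n}$ with $n\ge2$. Take
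$\pi=S^n(\C^n)\otimes\det^{r-1}$ and $\pi'=\det^{r'}$ with $r\equiv r'\bmod 2$.
Here $M=\{\pm1\}^n$, and the common $M$-type is spanned by $x_1\cdots x_n$. For
$i<n$ this vector is a sum of vectors of weights $\pm2$ for $SO_2\subset SL_2$, so
$\pair{\lambda_0}{\alpha_i}=2$. Hence $Q=q^4$ and $t=Q^{3/2}$, whereas characters
give $t=Q^{1/2}$. Theorem~\ref{thm:tube} gives the other four parameters.

\paragraph{Types $\mathsf{BI}$ and $\mathsf{DI}$.} Consider the pair
$(\mathfrak{so}_{m+n},\mathfrak{so}_m\oplus\mathfrak{so}_n)$ with $m>2n\ge4$. Let
$\pi$ be the $SO_m$-module of highest weight $(\kappa^n,0,\dots,0)$, and let $\pi'$
be trivial. By Gelfand--Tsetlin branching, $\pi$ has a unique $SO_{m-n}$-fixed line.
This line is fixed by $SO_n\subset SO_m$, and under $SO_{m-n+1}$ it generates the
harmonics of degree $\kappa$. Thus $\lambda_0=(\kappa^n,0,\dots,0)$. The root system
is $\mathsf B_n$, and the parameter at a short root $\beta$ is
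$q_\beta^{\kappa+(m-n)/2}$.

\paragraph{Type $\mathsf{EIV}$.} Here $K=F_4$ and $M=\mathrm{Spin}_8$. Let $\pi$ be
the module of dimension $273$ and let $\pi'$ be trivial. From
$\bigwedge^2\mathbf{26}=\mathbf{52}\oplus\mathbf{273}$ we see that $\pi^M$ is the
exterior square of the plane $\mathbf{26}^M$. It generates the vector representation
of each of the two rank one subgroups $\mathrm{Spin}_9$. Hence
$\lambda_0=\mu_1+\mu_2$, and we obtain Macdonald polynomials of type $\mathsf A_2$
with $(q_\beta,t)=(q^2,q^{10})$.

\paragraph{Rank one.} In rank one, $\dim\pi^M\le1$ for every irreducible $\pi$. So
for trivial $\pi'$ and any irreducible $\pi$ with an $M$-fixed vector, the spherical
functions are Askey--Wilson polynomials times the lowest one. This includes all
associated spherical functions of the quantum Cayley plane $\mathsf{FII}$.

\end{document}
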